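\documentclass[reqno]{amsart}
\usepackage{amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newcommand{\e}{\eqref}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\B}{\mathcal B}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Which Hankel operators can be diagonalized explicitly}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the Hankel operators whose eigenfunctions can be found in closed form, among all operators whose symbols have finitely many branch points and almost solvable monodromy. There are exactly two mechanisms. The first is constant monodromy, up to Darboux transformations; it accounts for the classical examples. The second is dihedral monodromy; it gives large families solvable by quadratures. In all other cases the Laplace transforms of eigenfunctions satisfy no algebraic differential equation, except for finitely many eigenvalues. As an application, we find the exact spectrum for a family of square-root symbols which includes the Hankel matrix of Catalan numbers.
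\end{abstract}

\maketitle

\section{Introduction}

{\bf 1.1.}
A real kernel $a$ on the half-line generates the Hankel operator
\[
(Au)(x)=\int_0^\infty a(x+y)u(y)\,dy
\]
in $L^2(\R_+)$. We always suppose that $A$ is bounded, and hence self-adjoint; see \cite{Pe} for the general theory. The list of such operators with known eigenfunctions is short. Its classical part is formed by kernels
\begin{equation}
a(x)=\int_{t_1}^{t_2}e^{-xt}\sigma(t)\,dt .
\label{eq:w}\end{equation}
T.~Carleman \cite{Ca} treated the weight $\sigma=1$ and F.~Mehler \cite{Me} the weight $e^{-2t}$ on $(0,\infty)$. W.~Magnus \cite{Ma} (for $\beta=0$) and M.~Rosenblum \cite{Ro} dealt with $(2t-1)^\beta(2t+1)^{-\beta}$ on $(1/2,\infty)$, which gives the generalized Hilbert matrix.

D.~R.~Yafaev \cite{Ya} discovered that each of these operators commutes with a differential operator of second order. He proposed this as the reason for their solvability and used it to treat the new weight $e^{-2/t}$. Commuting pairs were also studied by G.~Blower \cite{Bl}. Later F.~\v Stampach and P.~\v S\v tov\'\i\v cek diagonalized four more Hankel matrices by the same method \cite{SS1}. They also showed \cite{SS2} that Jacobi matrices of the Askey scheme give no infinite-rank example beyond the generalized Hilbert matrix.

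These results describe the reach of one method. They leave open the question from which \cite{Ya} starts: for which kernels can the eigenfunctions be written down at all? In particular, we know of no Hankel operator for which this has been proved impossible. The present paper answers the question for a class of operators containing all those mentioned above.

\medskip

{\bf 1.2.}
We work with Laplace transforms, so that an eigenfunction is a function $f(s)$ analytic in the right half-plane. The {\it symbol} $\varphi$ of $A$ is the Laplace transform of $a$. It is defined up to a real constant by $\varphi'(s)=-\int_0^\infty xa(x)e^{-sx}dx$. We write $h^*(s)=h(-s)$. Hankel matrices $(h_{j+k})$ are included by means of the variable $z=(1-s)/(1+s)$. In this case $\varphi=\sum h_nz^{n+1}$, and $(1+s)f$ is the generating function of an eigenvector.

A function is called {\it tame} if it continues meromorphically along all paths avoiding a finite set $S$ and its monodromy group is almost solvable, that is, has a solvable subgroup of finite index. Functions with finitely many singular points obtained by algebraic operations, exponentials and quadratures are tame \cite{Kh}. So is any meromorphic function of $s$ or of $\log s$. A function is {\it holonomic} if it satisfies a linear differential equation with polynomial coefficients. A symbol is {\it of algebraic type} if it satisfies a Fuchsian equation and the differences of its branches are algebraic. Algebraic symbols and symbols of kernels \e{eq:w} with algebraic $\sigma$ are of this type.

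A left (right) {\it excursion} is a path which begins and ends on the imaginary axis, avoids $S$ and otherwise lies in the left (right) half-plane. Continue a function $h$, given near $i\R\setminus S$, along an excursion. The difference between the result and $h$ is a left (right) {\it jump} of $h$. We need three definitions.

(i) The symbol $\varphi$ is {\it dihedral} if two conditions hold. First, left excursions ending at a given point produce at most two different germs of $\varphi$. Second, attach a word to any chain of excursions by writing $\mathsf l$ for each left excursion with a nonzero jump of $\varphi$, and $\mathsf r$ for each right excursion with a nonzero jump of $\varphi^*$. If this word is trivial in the group $\langle\mathsf l,\mathsf r\,|\,\mathsf l^2=\mathsf r^2=1\rangle$, then the chain must carry $\varphi$ into $\varphi$.

(ii) A pair $(\varphi,\psi)$ is {\it of Riemann type} if there is a function $\zeta$ with single-valued logarithmic derivative such that the left jumps of $\varphi$ are constant multiples of $\zeta$ and the right jumps of $\psi$ are constant multiples of $1/\zeta$.

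(iii) Suppose that, for a tame function $v$ and a number $c_0\ne0$, the function $v$ has the same left jumps as $c_0\varphi$, and $1/v$ has the same right jumps as $c_0\psi$. Then the pair $(1/(c_0v),\,v/c_0)$ is a {\it Darboux transform} of $(\varphi,\psi)$.

\medskip

{\bf 1.3.}
Our main result, Theorem~\ref{main}, divides the operators with tame symbols into three classes. Apart from finitely many eigenvalues, the following holds.
\begin{itemize}
\item[I.] If $\varphi$ is dihedral, the eigenfunctions are tame. For symbols of algebraic type they are given by quadratures.
\item[II.] If $\varphi$ is not dihedral but Darboux transformations reduce $(\varphi,\varphi^*)$ to Riemann type, the eigenfunctions are not tame, but they are expressed through solutions of a linear differential equation of second order.
\item[III.] Otherwise the eigenfunctions satisfy no algebraic differential equation, even one with tame coefficients.
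\end{itemize}
That tame eigenfunctions occur only in class I is proved without any assumption on the symbol (Theorem~\ref{free}).

For example, the kernel $x^{-\nu}e^{-x}$, $0<\nu\le1$, is in class II for $\nu=1$, in class I for $\nu=1/2$ and in class III for all other $\nu$. The matrices $((j+k+1)^{-\nu})$ are in class III for all $\nu>1$. Class I contains families with arbitrarily many parameters whose eigenfunctions are not holonomic. For one of them we give the eigenvalue equation and the eigenfunctions in full (Theorem~\ref{theta}). For symbols of class I with transcendental jumps we claim tameness only.

The proof rests on an action of the monodromy group on a tree. Several ingredients are borrowed. Monodromy as an obstruction to quadratures is the subject of A.~Khovanskii's book \cite{Kh}. Subsection~5.1 is an elementary form of a theorem of P.~Cassidy \cite{Cas}, used as in \cite{HS}, and the shape of our classification resembles that for lattice walks \cite{DHRS}. Removal of poles by Darboux transformations follows an idea of \cite{DG}; the transformation itself is the passage from a unimodular symbol to its conjugate (see \cite{Pe}). Section~6 uses commutative factorization \cite{Khr} and scalar boundary problems on Riemann surfaces \cite{Zv}. Dihedral monodromy was exploited for matrix models in \cite{EK}, and a special operator of class I was solved, in the form of a difference operator, in \cite{MZ}.

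The tree is constructed in Section~2. Sections~3, 4 and 5 are devoted to the three classes, and Section~6 to square-root symbols.

\section{Continuation of eigenfunctions}

{\bf 2.1.}
By Nehari's theorem, $A$ acts in the Hardy space $H^2$ of the right half-plane by $Af=\mathsf P(\varphi_0f^*)$. Here $\mathsf P$ is the Riesz projection, $\varphi_0\in L^\infty(i\R)$, and $\varphi_0=\varphi+\varphi_1$, where the BMO functions $\varphi$ and $\varphi_1$ are analytic in the right and left half-planes. The same formula defines $A$ on $H^p$ for $1<p<\infty$.

By an {\it eigenfunction} we mean a nonzero $f\in H^p+H^q$, $1<p,q<\infty$, such that $Af=\lambda f$ with $\lambda\neq0$. This covers the eigenfunctions of the continuous spectrum in \cite{Ya}, which behave like $s^{-1/2\pm ik}$. We put $c=1/\lambda$. The equation implies that
\begin{equation}
\varphi f^*=\lambda f+h\quad\text{on }i\R,
\label{eq:bv}\end{equation}
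where $h=(I-\mathsf P)(\varphi_0f^*)-\varphi_1f^*$ is analytic in the left half-plane. The functions $\varphi,f,h$ belong to $H^1$ in half-discs adjacent to the axis, so Morera's theorem can be used for continuation across it.

\medskip

{\bf 2.2.}
Let the finite set $S$ contain $\infty$ and be symmetric with respect to both axes. Suppose that $\varphi$ continues meromorphically along all paths in $\C\setminus S$. Let $X$ be the universal covering of $\C\setminus S$, $\Gamma$ its group of deck transformations and $\M$ the field of meromorphic functions on $X$. We put $\gamma h=h\circ\gamma^{-1}$ and $h'=dh/ds$.

The preimage of the imaginary axis consists of {\it edges}, which cut $X$ into left and right {\it tiles}. Since $X$ is simply connected, the tiles and edges form a tree. The group $\Gamma$ is transitive on left tiles and on right tiles, and it has finitely many orbits on edges. A function $h$ given near $i\R\setminus S$ defines a germ $h_e$ along each edge $e$, and $h_{\gamma e}=\gamma h_e$. Its jumps are the differences $h_{e'}-h_e$ for edges of one tile.

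Regard $c$ as an indeterminate and set
\[
U(\alpha)=\begin{pmatrix}1&c\alpha\\0&1\end{pmatrix},\qquad
V(\beta)=\begin{pmatrix}1&0\\c\beta&1\end{pmatrix}.
\]
For a pair $(\varphi,\psi)$, put $T_{e'e}=U(\varphi_{e'}-\varphi_e)$ if $e,e'$ bound the same left tile, and $T_{e'e}=V(\psi_{e'}-\psi_e)$ if they bound the same right tile. Extend this to all $e,e'$ by the rule $T_{e''e}=T_{e''e'}T_{e'e}$. Then $T_{\gamma e',\gamma e}=\gamma T_{e'e}$. Unless stated otherwise, $\psi=\varphi^*$.

Relation \e{eq:bv} continues $f$ across an edge into the adjacent left tile, and $f^*$ into the adjacent right tile. The functions $f^*$ and $f-c\varphi f^*$ have no left jumps, while $f$ and $f^*-c\varphi^*f$ have no right jumps. Thus the columns $F_e=(f_e,f_e^*)^{\top}$ satisfy
\begin{equation}
F_{e'}=T_{e'e}F_e .
\label{eq:F}\end{equation}
Passing from tile to tile, we see that $F_e\in\M^2$ and that \e{eq:F} holds for all $e,e'$.

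\medskip

{\bf 2.3.}
In an alternating product of $n$ nontrivial factors $U(\alpha),V(\beta)$, the coefficient of $c^n$ is a matrix unit times the product of their arguments. Hence the group $G$ generated by $U(\M)$ and $V(\M)$ is their free product. It acts on a tree whose edges are the elements $g\in G$ and whose left and right vertices are the cosets $gU(\M)$ and $gV(\M)$ (see \cite{Se}, \S I.4). An element fixing no vertex is conjugate to an alternating product of even length $2k>0$. Its trace has degree $2k$ in $c$, and the leading coefficient is the product of the arguments.

Fix an edge $o$ of $X$. The elements $\pi(e)=T_{oe}$ form a subtree $\B$. The group $\Gamma$ acts on $\B$ by $g\mapsto T_{o,\gamma o}\,\gamma g$, that is, by $\pi(e)\mapsto\pi(\gamma e)$. It is transitive on the vertices of each kind.

Lift the map $s\mapsto-\bar s$ to an involution $r$ of $X$ fixing $o$ pointwise, and put $rh=\overline{h\circ r}$, $rc=c$. Since $a$ is real, $\varphi^*_{re}=r\varphi_e$. Therefore
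\begin{equation}
T_{re',re}=J\,r(T_{e'e})\,J,\qquad J=\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\label{eq:r}\end{equation}
So $r$ acts on $\B$, normalizes $\Gamma$ and reverses the edge $\pi(o)$. It follows that all vertices of $\B$ have the same valence $d\in\{1,2,\dots,\infty\}$.

Let $K\subset\M$ be the differential field generated over $\C$ by the jumps of $\varphi$ and $\varphi^*$, and let $N\subset\Gamma$ be the normal subgroup acting trivially on $K$. Any two branches of $\varphi$ differ by a sum of jumps, so $N$ acts on the branches by commuting translations. Hence $\varphi$ is tame if and only if $\Gamma/N$ is almost solvable. The map
\begin{equation}
\rho(n)=T_{o,no}\in SL_2(K[c]),\qquad n\in N,
\label{eq:rho}\end{equation}
is a homomorphism, $N$ acts on $\B$ through $\rho$, and $nF_o=\rho(n)^{-1}F_o$. Enlarging $S$ changes neither $\B$ nor $\rho(N)$.

Suppose that $d\ge3$. By transitivity, $\Gamma$ preserves no proper subtree of $\B$. It fixes no end, for it would also fix the image of this end under $r$ and thus preserve a line. A group acting on a tree without an invariant vertex, edge, end or line contains a free subgroup of rank two which acts freely (see \cite{CM}, \S2). If $\Gamma/N$ is almost solvable, then $N$ meets this subgroup in a nontrivial normal subgroup, which is again free and nonabelian. We have proved the following.

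\begin{lemma}\label{fr}
If $\varphi$ is tame and $d\ge3$, then $\rho(N)$ contains a nonabelian free group acting freely on $\B$.
\end{lemma}

{\bf 2.4.}
Let us show that tameness of the symbol is often automatic. First let $\varphi$ be arbitrary and let some eigenfunction $f$ be tame. Then \e{eq:bv} continues $\varphi$ into left tiles as $(\lambda f+h)/f^*$, and its jumps $\alpha$ satisfy
\begin{equation}
\alpha f_e^*=\lambda(f_{e'}-f_e).
\label{eq:al}\end{equation}
So the jumps belong to $\M$ and are tame. Hence $\varphi$ continues to all tiles and is tame.

Next let $\varphi$ and some eigenfunction $f$ be holonomic. The branches of $\varphi,\varphi^*,f,f^*$ span a finite-dimensional space. The Zariski closure $\mathcal G$ of $\Gamma$ in its linear group acts on the subalgebra of $\M$ generated by this space. Let $\mathcal L$ be a maximal connected semisimple subgroup of $\mathcal G^0$, and let $\mu:\C^\times\to\mathcal L$ be the sum of its positive coroots. For $h\ne0$, let $\deg h$ be the largest weight of $\mu$ in the $\mathcal G^0$-module generated by $h$. Equivalently, it is the degree in $t$ of $\mu(t)gh$ for generic $g\in\mathcal G^0$. Consequently
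\[
\deg h_1h_2=\deg h_1+\deg h_2,\qquad \deg(h_1+h_2)\le\max(\deg h_1,\deg h_2).
\]
The $\mathcal G^0$-conjugacy class of $\mu$ is stable under $\mathcal G$, so $\deg$ is $\Gamma$-invariant. Also $\deg h\ge0$, with equality only if $\mathcal L$ acts trivially on the module generated by $h$.

All $f_e$ are conjugate under $\Gamma$, and so are all $f^*_e$. By \e{eq:al}, $\deg\alpha\le\deg f_o-\deg f_o^*$ for nonzero left jumps. In the same way $\deg\beta\le\deg f_o^*-\deg f_o$ for nonzero right jumps. Thus all these degrees vanish, and $\mathcal G^0$ acts on the jumps through its solvable radical. This gives the following assertion.

\begin{lemma}\label{auto}
The symbol is tame if $A$ has a tame eigenfunction. It is also tame if it is holonomic and $A$ has a holonomic eigenfunction.
\end{lemma}

\section{Dihedral symbols}

{\bf 3.1.}
Let us relate definition (i) to the valence. The case $d=1$ means that there are no nonzero jumps.

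Let $d=2$, so that $\B$ is a line. Then $\varphi_e$ takes at most two values on the edges of a left tile. The letters $\mathsf l$ and $\mathsf r$ move $\pi(e)$ to the other edge at its left and right vertex, respectively, and these moves are involutions. So a chain from $e$ to $e'$ with trivial word has $T_{e'e}=1$. The coefficient of $c$ in the upper right entry of $T_{e'e}$ is $\varphi_{e'}-\varphi_e$. Hence $\varphi$ is dihedral.

Conversely, let $\varphi$ be dihedral. Then $\varphi_e$, and by reflection $\varphi_e^*$, depend only on the value in $\langle\mathsf l,\mathsf r\rangle$ of the word leading from $o$ to $e$. The same is then true of $T_{oe}$, so $d\le2$.

If $\gamma$ acts trivially on $\B$, then $\gamma F_e=F_e$ by \e{eq:F}. The automorphism group of a line is solvable, and we obtain the following statement.

\begin{lemma}\label{dih}
The symbol is dihedral if and only if $d\le2$. In this case all eigenfunctions are tame.
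\end{lemma}

Here are two families of examples. The first consists of the symbols $r_1+r_2\sqrt P$, where $r_1,r_2$ are rational and the roots of the polynomial $P$ lie in the open left half-plane. The second consists of kernels \e{eq:w} on $(0,\infty)$ where $\sigma$ is a rational function of $t^{1/n}$.

\medskip

{\bf 3.2.}
Let now $\varphi$ be of algebraic type, and include its poles in $S$. We claim that all branches of $f$ have at most power growth in sectors at the points of $S$. By \e{eq:F} it suffices to consider two adjacent tiles. Off the imaginary axis the claim follows from \e{eq:bv}.

At a point of $S$ on the axis we use a linear-fractional coordinate and may assume that this point is $0$. Pointwise bounds in Hardy spaces and \e{eq:bv} give $|f(s)|\le C|\operatorname{Re}s|^{-m}$ on both sides of an edge. Apply the maximum principle to $((s-iy)^2+y^2/4)^mf(s)$ in the disc $|s-iy|\le|y|/2$. This gives $|f(s)|\le C|s|^{-m}$ in a sector around the edge and proves the claim, for any $d$.

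If $d=1$, then $f$ is rational. Let $d=2$. The group $N$ has finite index in $\Gamma$. Since $G$ is torsion free and acts freely on edges, $\rho(N)$ is an infinite cyclic group of translations of $\B$. Thus
\[
nF_o=M^{\chi(n)}F_o
\]
for an algebraic matrix $M$ and a homomorphism $\chi:N\to\mathbb Z$. On the affine algebraic curve $X/N$ every cohomology class is represented by a regular algebraic differential. So there is an abelian integral $\ell$ with $n\ell=\ell+\chi(n)$.

The trace of $M$ has positive degree in $c$. Hence, for all but finitely many $c$, the matrix $M$ has distinct eigenvalues $Y^{\pm1}$, which are algebraic functions. Decomposing $F_o$ along the eigenvectors, we get $f=f_++f_-$. On a finite covering of $X/N$ the functions $f_\pm$ are multiplied by $Y^{\pm\chi}$ under monodromy. If $f_\pm\ne0$, the differential
\[
\omega_\pm=df_\pm/f_\pm\mp\ell\,dY/Y
\]
is therefore single-valued there.

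Let us check that $\omega_+$ is meromorphic at a puncture with local coordinate $t$; the case of $\omega_-$ is the same. A circuit adds an integer $j$ to $\ell$ and multiplies $f_+$ by $Y^j=t^ke^{\eta(t)}$, where $\eta$ is holomorphic. The function
\[
E=\exp\Big(\frac{\log t}{2\pi i}\Big(\frac k2\log t-\pi ik+\eta(t)\Big)\Big)
\]
has the same multiplier, and $E^{\pm1}$ have power growth in sectors. So $f_+/E$ is meromorphic. Since $\ell-(2\pi i)^{-1}j\log t$ is meromorphic, so is $dE/E-\ell\,dY/Y$. We arrive at the following result.

\begin{theorem}\label{quad}
Let $\varphi$ be dihedral and of algebraic type. Then, for all but finitely many $\lambda$, every eigenfunction has the form
\begin{equation}
f=C_+\exp\int\Big(\omega_++\ell\,\frac{dY}Y\Big)+C_-\exp\int\Big(\omega_--\ell\,\frac{dY}Y\Big),
\label{eq:quad}\end{equation}
where $Y$ is an algebraic function, $\omega_\pm$ are algebraic differentials and $\ell$ is an abelian integral.
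\end{theorem}

\section{Constant monodromy}

{\bf 4.1.}
Let $(\varphi,\psi)$ be of Riemann type, and let columns $F_e=(f_e,g_e)^\top$ satisfy \e{eq:F} and $F_{\gamma e}=\gamma F_e$. In the coordinates $(f_e,\zeta g_e)$ all matrices $T_{e'e}$ are independent of $s$. So $f_o$ and $\zeta g_o$ span a $\Gamma$-invariant space of dimension at most two. Taking Wronskians, we get for them a linear differential equation of order at most two with single-valued coefficients. It is Fuchsian if these functions have finitely many singular points and power growth.

This is the situation of \cite{Ya}. The jumps of $\varphi$ for kernel \e{eq:w} are multiples of $\sigma^*$, and all weights listed in subs.~1.1 satisfy $\sigma\sigma^*={\rm const}$. For the three weights on $(0,\infty)$, a circuit around zero has trace $2-4\pi^2/\lambda^2$. Equating it to the sum $-2\cosh2\pi k$ of the multipliers of $s^{-1/2\pm ik}$ explains why the same formula $\lambda=\pi/\cosh\pi k$ occurs in all of them.

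For a Darboux transformation put $t=c/c_0$ and
\begin{equation}
D_e=\begin{pmatrix}-t/v_e&1\\-1&tv_e\end{pmatrix},\qquad\det D_e=1-t^2 .
\label{eq:D}\end{equation}
If $(\tilde f,\tilde g)^\top=D(f,g)^\top$, then
\[
\tilde g=tvg-f,\quad \tilde f-t\tilde g/v=(1-t^2)g;\qquad
\tilde f=g-tf/v,\quad \tilde g-tv\tilde f=(t^2-1)f .
\]
The first two expressions have no left jumps, and the last two have no right jumps. Hence the matrices of the transformed pair are $\widetilde T_{e'e}=D_{e'}T_{e'e}D_e^{-1}$. This yields the following assertion.

\begin{proposition}\label{ode}
Let Darboux transformations reduce $(\varphi,\varphi^*)$ to Riemann type. Then, for all but finitely many $\lambda$, every eigenfunction has the form
\begin{equation}
f=r_1u_1+r_2u_2,
\label{eq:ode}\end{equation}
where $r_1,r_2$ are tame and $u_1,u_2$ solve a linear differential equation of order at most two with single-valued coefficients. Moreover, $\tr\rho(n)$ is independent of $s$ on a normal subgroup of $N$ with almost solvable quotient.
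\end{proposition}

{\bf 4.2.}
In the rest of this section we prove a converse. Assume that $\varphi$ is tame, $d\ge3$ and
\begin{equation}
\tr\rho(n)\in\C[c]\quad\text{for all }n\in N.
\label{eq:tr}\end{equation}
By Lemma~\ref{fr}, $\rho$ is absolutely irreducible. So some matrices $\rho(n_1),\dots,\rho(n_4)$ form a basis of the matrix algebra over $K(c)$. Their Gram matrix for the trace form has entries in $\C[c]$, and every $\rho(n)$ has coordinates in $\C(c)$. Therefore the linear map $\rho(n_j)\mapsto\rho(n_j)'$ sends each $\rho(n)$ to $\rho(n)'$. It is a derivation of the matrix algebra and hence is inner.

The same argument applies to $\rho_e=T_{eo}\rho T_{oe}$. Thus there are unique traceless matrices
\[
B_e=\begin{pmatrix}b_e&p_e\\q_e&-b_e\end{pmatrix}\quad\text{such that}\quad\rho_e(n)'=[B_e,\rho_e(n)],\quad n\in N.
\]
Their entries belong to $K(c)$ and have denominators in $\C[c]$. Uniqueness gives
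\begin{equation}
B_{\gamma e}=\gamma B_e,\qquad B_{e'}=TB_eT^{-1}+T'T^{-1},\quad T=T_{e'e}.
\label{eq:B}\end{equation}
Replacing $c$ by $-c$ amounts to conjugation by $\diag(1,-1)$. So $b_e$ is even in $c$, and $p_e,q_e$ are odd. Finally, \e{eq:r} gives $B_o=-J\,r(B_o)\,J$.

\medskip

{\bf 4.3.}
Let us find the behaviour of $B_e$ as $c\to\infty$. If $T_{e'e}=U(\alpha)$, then \e{eq:B} reads
\begin{equation}
b_{e'}-b_e=c\alpha q_e,\qquad p_{e'}-p_e=c\alpha'-c\alpha(b_e+b_{e'}).
\label{eq:b}\end{equation}
For $V(\beta)$ one interchanges $p$ and $q$ and changes the sign of $b$.

Let $m$ be the largest degree in $c$ of all $p_e,q_e$, and $m_0$ that of all $b_e$. These maxima exist because $\Gamma$ has finitely many orbits on edges. The first equation and its analogue give $m+1\le m_0$. The second gives
\[
b_e+b_{e'}=\alpha'/\alpha+O(c^{m-1})
\]
for any two distinct edges at a left vertex of $\B$. Since $d\ge3$, we can apply this to three such edges and solve for $b_e$. Hence $m_0\le\max(0,m-1)$. The two inequalities force $m_0\le0$ and $m\le-1$. So $B_e$ has a finite diagonal limit as $c\to\infty$, and
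\begin{equation}
b_e(\infty)+b_{e'}(\infty)=\alpha'/\alpha .
\label{eq:cr}\end{equation}

\medskip

{\bf 4.4.}
It remains to remove the finite poles of $B_e$. For $s,s_0$ in a small disc, let $g(s,s_0,c)$ solve $g'=B_og$ with $g=1$ at $s=s_0$. Then $\det g=1$, and $g$ conjugates $\rho(n_j)(s_0)$ into $\rho(n_j)(s)$. Hence the products of pairs of entries of $g$ are rational in $c$, and $g$ is meromorphic in $c$.

Let $c_0$ be a pole of $B_o$, and let $R_e$ be the leading Laurent coefficient of $B_e$ at $c_0$. Write $g=\tau^{-\mu}(g_0+O(\tau))$, where $\tau=c-c_0$ and $g_0\not\equiv0$. The equations $\partial_sg=B_o(s)g$ and $\partial_{s_0}g=-gB_o(s_0)$ give $R_o(s)g_0=g_0R_o(s_0)=0$. So $R_o$ is nilpotent, $\mu\ge1$, and for generic $s,s_0$
\begin{equation}
\operatorname{Ran}g_0=\operatorname{Ker}R_o(s),\qquad\operatorname{Ker}g_0=\operatorname{Ker}R_o(s_0).
\label{eq:ker}\end{equation}

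The point $c_0=0$ is not a pole. Indeed, by parity $R_o$ would be diagonal or antidiagonal. In the latter case both its entries would be nonzero, because $B_o=-J\,r(B_o)\,J$. In neither case is $R_o$ nilpotent.

By \e{eq:B}, the lines $\operatorname{Ker}R_e$ are permuted by $\Gamma$ and by the matrices $T_{e'e}(c_0)$. If one of them were spanned by $(1,0)^\top$, the same would hold for all edges of its left tile, and hence for all edges. This is impossible since there is a nonzero right jump. The vector $(0,1)^\top$ is excluded similarly. So $\operatorname{Ker}R_e$ is spanned by $(v_e,1)^\top$, where $0\ne v_e\in K$ and $v_{\gamma e}=\gamma v_e$. The function $v$ has the left jumps of $c_0\varphi$, and $1/v$ has the right jumps of $c_0\psi$. Thus it defines a Darboux transformation.

This transformation replaces $\rho_e$, $B_e$ and $g$ by
\[
D_e\rho_eD_e^{-1},\qquad D_eB_eD_e^{-1}+D_e'D_e^{-1},\qquad \tilde g=D_o(s)\,g\,D_o(s_0)^{-1}.
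\]
Write $g=E_1\diag(\tau^{-\mu},\tau^\mu)E_2$, where $E_j$ denote matrices holomorphic and invertible at $c_0$. Since $\operatorname{Ker}D_o(c_0)=\operatorname{Ker}R_o$ and $\det D_o$ has a simple zero, \e{eq:ker} shows that
\[
D_o(s)E_1=E_3\diag(\tau,1),\qquad D_o(s_0)E_2^{-1}=E_4\diag(1,\tau).
\]
Hence $\tilde g=E_3\diag(\tau^{1-\mu},\tau^{\mu-1})E_4^{-1}$. The order of the pole drops by one at $c_0$ and, by parity, at $-c_0$. At other finite points, including $0$, it is unchanged.

It is clear from \e{eq:D} that relations \e{eq:B}, parity and the existence of a diagonal limit at infinity are preserved. Nonzero jumps of both kinds remain because $\rho(N)$ is nonabelian. So the step can be repeated until no poles are left. Then $B_e$ is independent of $c$ and diagonal. Now \e{eq:b} shows that all $b_e$ equal one single-valued function $b$, and that the jumps satisfy $\alpha'=2b\alpha$, $\beta'=-2b\beta$. This is a pair of Riemann type. Taking \e{eq:cr} into account as well, we obtain the following result.

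\begin{theorem}\label{iso}
Let $\varphi$ be tame, let $d\ge3$ and let \e{eq:tr} hold. Then finitely many Darboux transformations with $v\in K$ reduce $(\varphi,\varphi^*)$ to Riemann type. Any four distinct branches $\varphi_e$ belonging to one left tile have a constant cross-ratio.
\end{theorem}

\section{The general case}

{\bf 5.1.}
Let $\varphi$ be tame and $d\ge3$. A proper algebraic subgroup of $SL_2(\C)$ is triangularizable, normalizes a torus, or is finite of exponent dividing $120$. It therefore satisfies the identity
\[
[[g_1^{120},g_2^{120}],[g_3^{120},g_4^{120}]]=1 .
\]
By Lemma~\ref{fr}, this identity fails for some four elements of $\rho(N)$. Hence, for $c$ outside a finite set and $s_0\in X$ outside a countable set depending on $c$, the values of $\rho(N)$ at $(s_0,c)$ are Zariski dense in $SL_2(\C)$.

Suppose in addition that \e{eq:tr} fails. Enlarging the exceptional sets, we have $(\tr\rho(n))'(s_0)\ne0$ for some $n$. Taylor expansion at $s_0$ maps $N$ into
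\[
G_k=SL_2\big(\C[\varepsilon]/\varepsilon^{k+1}\big).
\]
Let $H_k$ be the Zariski closure of the image. The kernel of $H_1\to G_0$ is a submodule of $\varepsilon\,\mathfrak{sl}_2$. If it were zero, $H_1$ would be a Levi subgroup of $G_1$, hence conjugate to $G_0$, and its traces would not contain $\varepsilon$. So $H_1=G_1$.

The Lie algebra of $H_k$ thus contains an element $\varepsilon\xi+O(\varepsilon^2)$ for every $\xi\in\mathfrak{sl}_2$. Taking brackets, we get all $\varepsilon^j\xi+O(\varepsilon^{j+1})$, so that $H_k=G_k$. The groups $G_k$ are connected and perfect, and hence have no nontrivial almost solvable algebraic quotients. This proves the following lemma.

\begin{lemma}\label{dense}
Let $\varphi$ be tame and $d\ge3$. For all but finitely many $c$, for generic $s_0$, and for every normal subgroup $N'\subset N$ with almost solvable quotient, the image of $N'$ is Zariski dense in $G_0$. If \e{eq:tr} fails, it is Zariski dense in every $G_k$.
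\end{lemma}

{\bf 5.2.}
We keep these assumptions and fix a non-exceptional $c$. A tame eigenfunction $f_o$ would be fixed by some $N'$. This is impossible, because the $N'$-orbit of $F_o(s_0)\ne0$ is Zariski dense in $\C^2$.

Suppose that \e{eq:tr} fails and that $Q(s,f,f',\dots,f^{(k)})=0$ for a polynomial $Q$ with tame coefficients. After enlarging $S$, the coefficients belong to $\M$ and are fixed by some $N'$. Then the first components of all $\rho(n)^{-1}F_o$, $n\in N'$, satisfy the same equation. The group $G_k$ is transitive on $k$-jets of columns with nonzero value. By Lemma~\ref{dense}, $Q(s_0,\cdot)=0$ for generic $s_0$, and so $Q=0$.

It also follows from Lemma~\ref{dense} with $k=1$ and Proposition~\ref{ode} that reducibility to Riemann type implies \e{eq:tr}. By Theorem~\ref{iso} the two conditions are equivalent, and the reduction can be made with $v\in K$. For symbols of algebraic type these $v$ and the final $\zeta$ are algebraic, and the growth estimate of subs.~3.2 applies. Together with Lemma~\ref{dih} and Theorem~\ref{quad}, this gives our main result.

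\begin{theorem}\label{main}
Let $A$ be a bounded self-adjoint Hankel operator with tame symbol $\varphi$. For all but finitely many $\lambda$, every eigenfunction $f$ has the following properties.

{\rm I.} If $\varphi$ is dihedral, then $f$ is tame. If, moreover, $\varphi$ is of algebraic type, then $f$ is given by quadratures \e{eq:quad}.

{\rm II.} If $\varphi$ is not dihedral but Darboux transformations reduce $(\varphi,\varphi^*)$ to Riemann type, then $f$ is not tame and has the form \e{eq:ode}. If, moreover, $\varphi$ is of algebraic type, then $r_1,r_2$ can be taken algebraic and the equation for $u_1,u_2$ Fuchsian.

{\rm III.} In all other cases $f$ satisfies no nontrivial algebraic differential equation with tame coefficients.
\end{theorem}

Lemma~\ref{auto} now allows us to drop the tameness hypothesis.

\begin{theorem}\label{free}
Let $A$ be an arbitrary bounded self-adjoint Hankel operator. If it has tame eigenfunctions for infinitely many $\lambda$, then its symbol is dihedral. If its symbol is holonomic and it has holonomic eigenfunctions for infinitely many $\lambda$, then $A$ is of class {\rm I} or {\rm II}.
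\end{theorem}

{\bf 5.3.}
Let us apply the classification to kernel \e{eq:w} with $0<t_1<t_2\le\infty$. Let $\sigma>0$, and let $\sigma'/\sigma$ be rational with no poles on $(t_1,t_2)$. Put $P(t)=(t-t_1)(t_2-t)$, omitting the second factor if $t_2=\infty$.

The symbol is analytic off $[-t_2,-t_1]$, and its boundary values on this cut differ by $2\pi i\sigma^*$. So all its branches have the form $\varphi+C\sigma^*$, and it is tame. If $d\ge3$, then by Lemma~\ref{fr} some trace has the leading coefficient $C(\sigma\sigma^*)^k$ with $C\ne0$, $k\ge1$. Hence \e{eq:tr} holds exactly when $\sigma\sigma^*$ is constant.

Suppose that $\varphi$ is dihedral. A loop around a finite endpoint $-t_j$ has the word $\mathsf l$. It interchanges the two branches of $\varphi$ and so changes the sign of $\sigma^*$. Loops around finite $t_j$ have the word $\mathsf r$, so they multiply $\sigma^*$ by a common factor $\pm1$. Loops around other finite points have the trivial word and preserve $\sigma^*$. Conversely, if $\sigma^*$ has this monodromy, the action on $(\varphi,\sigma^*)$ depends only on the word, and $\varphi$ is dihedral. We obtain a complete list for such kernels.

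\begin{proposition}
The operator just described is of class {\rm I} if and only if $\sigma/\sqrt P$ or $\sigma/\sqrt{PP^*}$ is single-valued. Otherwise it is of class {\rm II} if $\sigma\sigma^*$ is constant, and of class {\rm III} if it is not.
\end{proposition}

The statement about $x^{-\nu}e^{-x}$ in subs.~1.3 is the case $\sigma=(t-1)^{\nu-1}/\Gamma(\nu)$. The Macdonald kernels $K_0(x)$ and $K_1(x)$ have the weights $(t^2-1)^{-1/2}$ and $t(t^2-1)^{-1/2}$ on $(1,\infty)$, so Theorem~\ref{quad} applies to them.

The matrix $((j+k+1)^{-\nu})$, $\nu>1$, has the symbol ${\rm Li}_\nu(z)$. Its successive branches in $|z|>1$ differ by $\alpha_j=C(\log z+2\pi ij)^{\nu-1}$. The subgroup fixing $\log z$ multiplies each $\alpha_j$ by a constant. So the symbol is tame, and $d=\infty$. The cross-ratio $\alpha_0\alpha_2/(\alpha_1(\alpha_0+\alpha_1+\alpha_2))$ is nonzero and tends to zero as $\log z\to0$. By Theorem~\ref{iso}, condition \e{eq:tr} fails, and the matrix is of class III.

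\section{Square-root symbols}

{\bf 6.1.}
Here we carry out the diagonalization for the dihedral symbols
\begin{equation}
\varphi(s)=\prod_{j=1}^n\sqrt{\frac{s+a_j}{s+b_j}},\qquad\varphi(\infty)=1 .
\label{eq:sq}\end{equation}
The $2n$ numbers $a_j,b_j$ are distinct and have positive real parts, and the sets $\{a_j\}$, $\{b_j\}$ are invariant under conjugation. The operator $A$ is compact.

The word $\mathsf{lrlr}$ has the trace $2+16c^4(\varphi\varphi^*)^2$, which depends on $s$. Therefore the branches $Y^kf_++Y^{-k}f_-$ span an infinite-dimensional space, and no eigenfunction is holonomic. In particular, the eigenfunctions do not come from a differential operator with polynomial coefficients, as they do in \cite{Ya}.

Let $\lambda=1/c>0$. The space $\operatorname{Ker}(A^2-\lambda^2)$ is isomorphic to the space of pairs $(f,g)$ such that $f$ and $g-c\varphi^*f$ belong to $H^2$ in the right half-plane, while $g$ and $f-c\varphi g$ belong to $H^2$ in the left one. As in subs.~2.2, these functions are analytic on the axis, including the point $\infty$, where they vanish.

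Consider the curve
\begin{equation}
\Sigma:\quad w^2=1+\frac4{\lambda^4}\prod_{j=1}^n\frac{a_j^2-s^2}{b_j^2-s^2}.
\label{eq:S}\end{equation}
We assume that the zeros of the right-hand side are simple, which excludes finitely many $\lambda$. Then $\Sigma$ has genus $2n-1$. Over the imaginary axis $w$ is real and nonzero. We orient the preimage $\gamma$ of the axis as the boundary of the right half of $\Sigma$.

On $\gamma$ put $\kappa=c^2\varphi\varphi^*>0$, so that $w^2=1+4\kappa^2$. Then $(1+2\kappa\pm w)/2=\sqrt\kappa\,e^{\pm\vartheta}$, where $\vartheta$ has the sign of $w$ and
\begin{equation}
\cosh\vartheta=\frac{|\varphi|}{\lambda}+\frac{\lambda}{2|\varphi|}.
\label{eq:th}\end{equation}
On the right and left halves of $\Sigma$ set
\[
H_R=\frac{c\varphi(g-c\varphi^*f)-\frac{1+w}2f}{\sqrt\varphi},\qquad
H_L=\frac{\frac{1-w}2g-c\varphi^*(f-c\varphi g)}{\sqrt{\varphi^*}} .
\]
On $\gamma$ we have
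\begin{equation}
H_R=c\big(\sqrt\varphi\,g-\sqrt{\varphi^*}\,e^\vartheta f\big)=e^\vartheta H_L .
\label{eq:H}\end{equation}
The function $H=(H_R,H_L)$ has divisor $\ge-\mathcal D$, where $\mathcal D$ is the sum of the $2n$ poles of $w$ minus the two points over $\infty$.

Conversely, any function with this bound on its divisor has the form $h_1+wh_2$ on each half of $\Sigma$, where $h_1,h_2$ are holomorphic in $s$ and vanish at $\infty$. Since $\varphi$ has no zeros in the closed right half-plane, the formulas for $H_R$ and $H_L$ can be inverted. Condition \e{eq:H} on the two sheets makes the results agree on the axis. Thus the pairs $(f,g)$ correspond bijectively to solutions of the scalar problem \e{eq:H}, and up to sign
\begin{equation}
f(s)=\sqrt{\varphi(s)}\;\frac{H(s,w)-H(s,-w)}{w},\qquad\operatorname{Re}s>0 .
\label{eq:f}\end{equation}

\medskip

{\bf 6.2.}
Choose canonical cycles $\mathsf a_k,\mathsf b_k$ on $\Sigma$ and a generic point $P_0=(s_0,w_0)$. Let $\omega$ be the vector of normalized holomorphic differentials. Let $\omega_{P,P_0}$ be the normalized differential of the third kind with residues $1$ at $P$ and $-1$ at $P_0$. Put
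\[
\mathbf z(\lambda)=\frac1{2\pi i}\int_\gamma\vartheta\,\omega,\qquad
C(P)=\frac1{2\pi i}\int_\gamma\vartheta\,\omega_{P,P_0}.
\]
The function $C$ has the jump $\vartheta$ on $\gamma$ and increases by $2\pi iz_k$ along $\mathsf b_k$. So \e{eq:H} means that $He^{-C}$ has no jump and has the multipliers $1$ along $\mathsf a_k$ and $e^{-2\pi iz_k}$ along $\mathsf b_k$.

The divisor $2\mathcal D$ is canonical. Let $\Theta$ be the theta function with the corresponding half-integer characteristic. By Riemann's theorem (see \cite{Fa}, Ch.~1), the dimension of the space of functions with these multipliers and divisor $\ge-\mathcal D$ equals the order of vanishing of $\Theta$ at $\mathbf z$. In particular $\Theta(0)\ne0$, because no nonzero linear combination of $1$ and $w$ vanishes at both points over $\infty$.

The zeros of $\Theta(\int_{P_0}^P\omega)$ form the unique effective divisor equivalent to $\mathcal D+P_0$, and the function $(w+w_0)/(s-s_0)$ realizes this equivalence. Hence, if $\Theta(\mathbf z)=0$, then
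\begin{equation}
H(P)=\frac{w+w_0}{s-s_0}\,e^{C(P)}\,\frac{\Theta\big(\mathbf z+\int_{P_0}^P\omega\big)}{\Theta\big(\int_{P_0}^P\omega\big)}
\label{eq:HH}\end{equation}
solves the problem. It is nonzero for generic $P_0$ if the zero of $\Theta$ at $\mathbf z$ is simple. Let us summarize.

\begin{theorem}\label{theta}
Let $A$ have symbol \e{eq:sq}, and let $\lambda>0$ be such that the right-hand side of \e{eq:S} has simple zeros. Then $\dim\operatorname{Ker}(A^2-\lambda^2)$ equals the order of vanishing of $\Theta$ at $\mathbf z(\lambda)$. If this order is one, the eigenfunction is given by \e{eq:f} and \e{eq:HH}.
\end{theorem}

{\bf 6.3.}
Finally, let $n=1$ and $a_1=a>b_1=b>0$. This is kernel \e{eq:w} with $\sigma=\pi^{-1}\sqrt{(a-t)/(t-b)}$ on $(b,a)$, so $A\ge0$. In the variable $z=(b-s)/(b+s)$ we have
\[
\varphi=\sqrt{\frac{a+b}{2b}}\,\sqrt{1+4\xi z},\qquad \xi=\frac{a-b}{4(a+b)}.
\]
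Therefore $A$ is unitarily equivalent to $\sqrt{2(a+b)/b}$ times the matrix $(\mathsf C_{j+k}\,\xi^{j+k+1})$, where $\mathsf C_j$ are the Catalan numbers. All $\xi\in(0,1/4)$ occur.

The curve $\Sigma$ is elliptic for every $\lambda>0$. Its branch points are $\pm b$ and $\pm p$, where
\[
p^2=\frac{\lambda^4b^2+4a^2}{\lambda^4+4},
\]
and $\omega$ is proportional to $((b^2-s^2)(p^2-s^2))^{-1/2}ds$. The class of $\mathcal D$ is the half-period $\int_{-b}^b\omega$. The two components of $\gamma$ contribute equally to $\mathbf z$, which is a real multiple of this half-period. So $\Theta(\mathbf z)=0$ exactly when the multiple is an odd integer. This gives the whole nonzero spectrum.

\begin{proposition}
A number $\lambda>0$ is an eigenvalue of the Hankel operator with symbol $\sqrt{(s+a)/(s+b)}$, $a>b>0$, if and only if
\[
\int_0^\infty\frac{\vartheta(iy)\,dy}{\sqrt{(b^2+y^2)(p^2+y^2)}}
=(2m+1)\,\pi\int_0^b\frac{dt}{\sqrt{(b^2-t^2)(p^2-t^2)}}
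\]
for some $m=0,1,2,\dots$, where $\vartheta>0$ is defined by \e{eq:th}. All these eigenvalues are simple, and the eigenfunctions are given by \e{eq:f} and \e{eq:HH}.
\end{proposition}

\end{document}
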